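\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbf M}
\newcommand{\He}{\mathfrak H}
\newcommand{\dd}{\mathrm d}
\newcommand{\II}{\mathrm{II}}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[Fractal singular sets in every class]{Area-minimizing cycles with fractal singular sets in every nonzero homology class}
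\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Liu constructed area-minimizing cycles with fractal singular sets in homology classes that contain an embedded submanifold. We remove the hypothesis on the class. First, a fractal singular set can be added to any nonzero minimizer of dimension and codimension at least three by changing the metric in an arbitrarily small ball. Second, in every nonzero class of dimension $d\ge7$ and codimension three, the Hausdorff dimension of the whole singular set can be prescribed in $[d-5,d-2]$, and this interval is optimal. Finally, a closed connected manifold of dimension at least ten carries, in some smooth metric, a minimizer with singular set of non-integer dimension if and only if it is not an integral homology sphere.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Almgren asked whether the singular set of an area-minimizing integral current can be a Cantor set, possibly of non-integer dimension (Problem 5.4 in \cite{GMT}). Liu \cite{L1} found such currents on specially built manifolds with smooth metrics. He then showed in \cite{L2}, and in more detail in \cite{L3}, that they occur on many other manifolds.

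Throughout, a \emph{minimizer} is an integral cycle of least mass in its integral homology class. Metrics are smooth, manifolds need not be orientable, and the dimension of a set is its Hausdorff dimension.

\begin{thmm}[Liu \cite{L2,L3}]
Let $M^{d+c}$ be closed, with $d,c\ge3$, and let $K\subset S^{d-2}$ be closed. If a nonzero class in $H_d(M;\Z)$ contains a connected embedded submanifold, then in some metric it contains a minimizer with singular set $K$.
\end{thmm}

Together with Thom's work \cite{Th}, this gives fractal singular sets whenever $H_d(M;\mathbb Q)\neq0$ for some $d,c\ge3$ (Theorem 1.1 in \cite{L2}). It does not say exactly which manifolds, or which classes, carry them. For manifolds of dimension at least ten we give a complete answer.

\begin{thm}\label{mfd}
Let $M$ be a closed connected manifold of dimension $n\ge10$. Some metric on $M$ has a minimizer whose singular set has non-integer dimension if and only if $M$ is not an integral homology sphere.
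\end{thm}

\begin{rem}
The statement fails for $n=8$, since every minimizer in $S^1\times S^7$ has finite singular set \cite{F70}. We do not settle $n=9$.
\end{rem}

Theorem \ref{mfd} follows from a result on individual classes. Call a nonempty compact set $K$ \emph{admissible} for $(d,c)$ if
\begin{itemize}
\item[(A)] $d\ge3$, $c\ge3$ and $K\subset S^{d-2}$, or
\item[(B)] $d\ge8$, $c\ge1$ and $K\subset\R^{d-7}$.
\end{itemize}
A \emph{copy} of $K$ is its image under a smooth embedding of $S^{d-2}$ or $\R^{d-7}$, respectively.

\begin{thm}\label{main}
Let $M^{d+c}$ be closed, let $a\in H_d(M;\Z)$ be any nonzero class, and let $K$ be admissible. There is a metric in which all minimizers in $a$ have the same support, and their singular set is the disjoint union of a copy of $K$ and a compact set $K_0$. Moreover, one can arrange that
\begin{itemize}
\item[(i)] $K_0=\varnothing$ if $a$ contains an embedded submanifold, which is always so for $c\le2$;
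\item[(ii)] $\dim K_0\le d-5$ if $c=3$.
\end{itemize}
If $K$ is of type \textup{(A)}, then in \textup{(i)} and \textup{(ii)} the copy of $K$ is exactly the set of points having a tangent cone with $(d-2)$-dimensional spine.
\end{thm}

\begin{rem}
Uniqueness of the minimizer cannot be asked for in general. If $2a=0$, then $T$ and $-T$ lie in the same class.
\end{rem}

The set $K_0$ cannot be avoided, and the bound in (ii) is optimal.

\begin{cor}\label{range}
Let $d\ge7$ and $\alpha\ge0$. The following are equivalent.
\begin{itemize}
\item Every nonzero $d$-dimensional class on every closed $(d+3)$-manifold has, in some metric, a minimizer with singular set of dimension $\alpha$.
\item $d-5\le\alpha\le d-2$.
\end{itemize}
\end{cor}

Theorem \ref{main} has two ingredients. The first says that fractal singularities can be created locally, starting from any metric and any nonzero minimizer. The minimizer may be singular, have multiplicities, and admit no calibration.

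\begin{thm}\label{surgery}
Let $T\ne0$ be a $d$-dimensional minimizer in a closed manifold $(M^{d+c},g)$. Let $U$ be an open set meeting $\spt T$, and let $K$ be admissible. There are a metric $g'$ and a $g'$-minimizer $T'$ homologous to $T$ such that
\begin{itemize}
\item $g'=g$ and $T'=T$ outside $U$, and $\M_{g'}(T')=\M_g(T)$;
\item $\Sing T'$ is the disjoint union of $\Sing T$ and a copy of $K$.
\end{itemize}
\end{thm}

The second ingredient supplies a minimizer with small singular set. Codimension three is the first in which a class can fail to contain a submanifold.

\begin{thm}\label{three}
Let $M^{d+3}$ be closed and $0\ne a\in H_d(M;\Z)$, with $d\ge3$. There is a metric in which every minimizer in $a$, and each of its tangent cones, is regular outside a closed set of dimension at most $d-5$.
\end{thm}

\begin{rem}
Almgren, Browder, Caldini and De Lellis \cite{ABCD} approximate any cycle in an oriented manifold by cycles that are smooth outside codimension five. Their cycles are not asserted to minimize in any metric.
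\end{rem}

\begin{rem}
We have not proved Theorem \ref{three} in codimension $c\ge4$. For such classes without an embedded representative, $K$ is an open and closed part of the singular set, but we only know that $\dim K_0\le d-2$.
\end{rem}

\subsection{Sketch of the proof}
For Theorem \ref{surgery} we replace a disc in $T$ by a model of the same mass. We then change the metric so that only competitors that agree with a multiple of the model along a collar matter. The singular models are not new. Type (A) is Liu's \cite{L1}. Type (B) is Simon's \cite{Si}, recently shown to be minimizing by Liu \cite{L5}; only type (B) and Theorem \ref{mfd} depend on those two papers. Enlarging the metric away from a cycle is an idea of Smale \cite{Sm} and Zhang \cite{Zh}. A gluing without calibrations, for embedded mod $2$ classes, appears in \cite{L4}.

For Theorem \ref{three} we view the dual of $a$ as a Dixmier--Douady class \cite{DD,AS}. Then $a$ is carried by the set where the top eigenvalue of a field of self-adjoint operators is multiple. We make this set minimal by solving a linear equation along each stratum. An explicit barrier then forces all minimizers into it. For $SU(k)$ with its bi-invariant metric, the related cut locus was shown to be minimizing by Tasaki \cite{Ta}, using a calibration.

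\section{Basic notions and preliminaries}
\subsection{Integral currents}
We write $n=d+c$. The set $\Reg T$ consists of the points of $\spt T$ near which $T$ is an integer multiple of an embedded submanifold, and $\Sing T=\spt T\setminus\Reg T$. We use the existence of minimizers, the constancy theorem and the monotonicity formula freely \cite{Fe}. By constancy, the singular set of a cycle depends only on its support.

A minimizer $T$ satisfies $\dim\Sing T\le d-2$ by \cite{Al,DS}. So its restriction to a component of $\Reg T$ has no boundary \cite[4.1.20]{Fe}. This restriction is again a minimizer, and monotonicity bounds its mass from below. Hence $\Reg T$ has finitely many components. Every $d$-cycle supported in $\spt T$ is an integer combination of them.

\subsection{Confining minimizers}
\begin{lem}\label{wall}
Let $T$ be a cycle in $(M,g)$. Let $\omega\ge0$ be a smooth function that vanishes on $\spt T$ and equals $1$ near a compact set $W$. For large $\Lambda$, every minimizer in $[T]$ for $e^{2\Lambda\omega}g$ has support disjoint from $W$.
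\end{lem}
\begin{proof}
Such a minimizer is $g$-stationary in a fixed neighborhood of $W$. If it meets $W$, monotonicity shows that its mass is at least $e^{d\Lambda}\kappa$, with $\kappa>0$ independent of $\Lambda$. The mass of $T$ does not depend on $\Lambda$.
\end{proof}

\begin{lem}\label{pin}
Let $T$ be a cycle, $L\subset M\setminus\Sing T$ a compact set, and $U\supset L$ an open set. Suppose that $\M_g(T)\le\M_g(S)$ for all cycles $S\in[T]$ with $\spt S\cap L\subset\spt T$. Then $T$ is a minimizer in a metric that equals $g$ outside $U$ and induces the same metric as $g$ on $\Reg T$.
\end{lem}
\begin{proof}
Shrink $U$ so that it misses $\Sing T$, and put $Y=U\cap\spt T$. Choose $\chi\in C_c^\infty(Y,[0,1])$ equal to $1$ near $Y\cap L$. Use normal exponential coordinates $(y,v)$ on a thin tube in $U$ over a neighborhood of $\spt\chi$, meeting $\spt T$ only at $v=0$. Let $\eta$ be a cutoff with small support, equal to $1$ near $0$. Set
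\[
G(y,v)=\bigl(y,(1-\chi(y)\eta(|v|))v\bigr),
\]
and extend $G$ by the identity. Then $G$ is homotopic to the identity and fixes $\spt T$, and $\ker\dd G$ is tangent to the fibers of the tube.

Let $b$ be the squared length of the vertical part of a vector, taken with respect to the normal connection. Multiply $b$ by a nonnegative cutoff that is supported in the tube and positive wherever $\dd G$ is singular. Then $g_1=G^*g+b$ is a metric. It induces the same metric as $g$ on $\Reg T$, and $G:(M,g_1)\to(M,g)$ is $1$-Lipschitz.

Let $W\subset U$ be the closure of $G^{-1}(L\setminus\spt T)$. Every point of $\spt T$ has a neighborhood that $G$ maps into $\spt T$ or into $M\setminus L$. So $W\cap\spt T=\varnothing$. Apply Lemma \ref{wall} to $g_1$, with $\omega$ supported in $U\setminus\spt T$. A minimizer $S\in[T]$ for the resulting metric $g'$ misses $W$, so $\spt G_\#S\cap L\subset\spt T$. Therefore
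\[
\M_{g'}(S)\ge\M_g(G_\#S)\ge\M_g(T)=\M_{g'}(T).\qedhere
\]
\end{proof}

\subsection{Barriers}
At points where $\dd\psi\ne0$, define
\[
E_g(\psi)=\min\{\tr_P\Hess_g\psi:\ P\subset\ker\dd\psi,\ \dim P=d\}.
\]
This is $|\nabla\psi|$ times the sum of the $d$ smallest principal curvatures of the level set. White's maximum principle \cite[Theorem 1]{Wh} gives the following.

\begin{lem}\label{max}
The restriction of $\psi$ to the support of a stationary $d$-varifold has no local maximum at a point where $\dd\psi\neq0$ and $E_g(\psi)>0$.
\end{lem}

The conformal transformation law of the Hessian gives
\begin{equation}\label{conf}
E_{e^{2w}g}(\psi)=e^{-2w}\bigl(E_g(\psi)+d\,\langle\nabla w,\nabla\psi\rangle_g\bigr).
\end{equation}

\subsection{Plugs}
Let $\Pi$ be the oriented plane $\R^d\times\{0\}\subset\R^n$.

\begin{defn}
A \emph{plug} consists of a locally integral $d$-cycle $Z$ in $\R^n$, a compact set $D$, and a metric $h$ near $D$, such that:
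\begin{itemize}
\item[(P1)] $Z-\Pi$ has compact support;
\item[(P2)] $\Sing Z\subset\operatorname{int}D$, and outside $D$ the current $Z$ is a connected submanifold of multiplicity one;
\item[(P3)] $\M_h((qZ+R)\res D)\ge|q|\,\M_h(Z\res D)$ for all $q\in\Z$ and all cycles $R$ supported in $D$.
\end{itemize}
\end{defn}
The set $\Reg Z$ is then connected, because a component contained in $D$ would be a cycle whose removal violates (P3).

\begin{lem}\label{plug}
For every admissible $K$ there is a plug whose singular set is a copy of $K$. In type \textup{(A)}, the tangent cone at each singular point is a pair of $d$-planes meeting in a $(d-2)$-plane.
\end{lem}
\begin{proof}
If $(Z,D,h)$ is a plug, so is $(Z\times\{0\},D\times[-1,1],h+\dd t^2)$, since projection does not increase mass. It therefore suffices to treat $c=3$ in type (A) and $c=1$ in type (B).

\emph{Type (A).} We use a variant of the model in \cite{L1}. Let $N=S^{d-2}$, and let $f\ge0$ be a smooth, $C^2$-small function on $N$ with zero set $K$. Embed $\R^5\times N$ as an open subset of $\R^{d+3}\setminus\Pi$, with coordinates $(x,y,t,z)\in\R^2\times\R^2\times\R\times N$.

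Choose embedded $2$-spheres $S_1\subset\{y=0,t\le0\}$ and $S_2\subset\{x=0,t\ge0\}$ in $\R^5$ that agree in the ball of radius $2$ with the $x$-plane and the $y$-plane, respectively. The submanifolds
\[
Z_1=S_1\times N,\qquad Z_2=\{(p+f(z)e_t,z):p\in S_2,\ z\in N\}
\]
meet exactly in $\{0\}\times K$. Let $D=\overline B{}^5_1\times N$. Let $Z$ be an oriented connected sum of $Z_1$, $Z_2$ and $\Pi$ along tubes that avoid $D$. Then (P1) and (P2) hold. The tangent cones are as stated because $\dd f=0$ on $K$.

On $[-2,2]\times N$, the field $V=(1+(t-f)\Delta f)\partial_t-\nabla f$ is nowhere zero, divergence free, and normal to the graph of $f$. Put $\nu=\iota_V(\dd t\wedge\vol_N)$ and
\begin{gather*}
h=|\dd x|^2+|V||\dd y|^2+\dd t^2+g_N,\\
\phi=\dd x_1\wedge\dd x_2\wedge\vol_N+\dd y_1\wedge\dd y_2\wedge\nu .
\end{gather*}
The form $\phi$ is exact, and both summands are simple of unit length. With suitable orientations, $\phi$ restricts to the volume form on $Z_1\cap D$ and on $Z_2\cap D$.

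Let $P$ be a $d$-plane, and let $\beta_1,\beta_2\in[0,1]$ be the two largest eigenvalues of $|V||\dd y|^2$ on $P$. The first summand of $\phi$ factors through the projection that forgets $y$. Thus
\[
|\phi(P)|\le\sqrt{(1-\beta_1)(1-\beta_2)}+\sqrt{\beta_1\beta_2}\le1 .
\]
So $\phi$ is an exact calibration, and (P3) follows.

\emph{Type (B).} We use \cite[Theorem 3.7]{Si} and \cite[Theorem 1]{L5}, for the Simons cone in $\R^4\times\R^4$. They provide a smooth metric $h$ on $\R^8\times\R^{d-7}$ and an open set $\Omega$ whose boundary is an area-minimizing hypersurface with singular set $\{0\}\times K$.

Take a closed ball $D$ with the singular set in its interior, and a larger ball $B$, both with boundary transverse to $\partial\Omega$. Round the corners of $\Omega\cap B$, translate everything away from the half-space with oriented boundary $\Pi$, and add that half-space. The boundary of the resulting set has finitely many components outside $D$. If there are several, some arc in $\R^n\setminus D$ joins two of them and otherwise misses the boundary. Adding or removing a tube along this arc reduces their number. Repeating this, we obtain a boundary $Z$ satisfying (P1) and (P2).

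For (P3) we may assume $q\ge1$. The cycle $R$ is the boundary of an integer-valued $BV$ function $\theta$ that vanishes outside $D$. For $1\le j\le q$, the set $\{q1_\Omega+\theta\ge j\}$ agrees with $\Omega$ outside $D$, so its perimeter in $D$ is at least that of $\Omega$. Summing over $j$ and using the coarea formula gives (P3).
\end{proof}

\section{Proof of Theorem \ref{surgery}}
Choose a unit coordinate ball $B$, with closure in $U$, near which $T=Q\Pi$ for an integer $Q\ge1$. Dilate the plug of Lemma \ref{plug} so that $D$ and $\spt(Z-\Pi)$ lie in the ball of radius $1/2$. Put
\[
T'=T+Q(Z-\Pi),\qquad m=\M_g(\Pi\res B).
\]
Multiply $h$ by a small constant so that $\M_h(Z\res D)<m$. Extend it to a metric $g_1$ that equals $g$ outside $B$. Conformal changes supported in $B\setminus D$ can give $Z\res B$ any mass larger than $\M_h(Z\res D)$. So we may assume $\M_{g_1}(Z\res B)=m$, and then $\M_{g_1}(T')=\M_g(T)$.

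Let $L=\overline B\setminus\operatorname{int}D$, and let $S\in[T']$ satisfy $\spt S\cap L\subset\spt T'$. By (P2) and constancy, $S=qZ$ in $B\setminus D$ for some $q\in\Z$. Thus $R=(S-qZ)\res B$ is a cycle supported in $D$. The cycle
\[
S_0=S-R-q(Z-\Pi)
\]
is homologous to $T$. It equals $S$ outside $B$ and $q\Pi$ inside $B$. By (P3),
\[
\M_{g_1}(S)\ge\M_g(S\res(M\setminus B))+|q|m=\M_g(S_0)\ge\M_g(T)=\M_{g_1}(T').
\]
Lemma \ref{pin} now gives the metric $g'$. \qed

\section{Proof of Theorem \ref{three}}
In this section $n=d+3$. Let $\He_k$ be the space of traceless Hermitian $k\times k$ matrices, with $|X|^2=\tr X^2$. It has dimension $k^2-1$. Eigenvalues are listed as $\lambda_1\ge\lambda_2\ge\cdots$.

\subsection{A set that carries the class}
Let $\xi\in H^3(M;\Z^w)$ be the Poincar\'e dual of $a$, where $\Z^w$ is the orientation system. Let $\mathcal G$ be the group of unitary and antiunitary operators on $\ell^2$ modulo scalars, with the norm topology. By Kuiper's theorem \cite{Ku}, its identity component is a $K(\Z,2)$, and the orbit map from this component to $\mathbb P(\ell^2)$ is a weak equivalence. Complex conjugation acts on $\pi_2$ by $-1$.

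It follows that there is a $\mathcal G$-bundle of projective spaces $\mathcal P\to M$ whose primary obstruction to a section is $\xi$. This is the construction of \cite{DD,AS} with twisted coefficients. Over the $2$-skeleton, take the bundle associated with the orientation cover by conjugation; a real line gives it a section. Attach the bundle over the $3$-cells according to a cocycle for $\xi$. The cocycle condition allows an extension over the $4$-cells, and there are no further obstructions. Since $\mathcal G$ is a Banach Lie group, the bundle can be taken smooth \cite{MW}.

Consider smooth sections $A$ of the associated bundle of compact self-adjoint operators, with $\lambda_1>0$ everywhere. Gluing local rank one projections by a partition of unity gives one such section $A_0$.

Suppose $\lambda_1$ has multiplicity $k$ at $p$. Near $p$, the eigenvectors for $\lambda_1,\dots,\lambda_k$ span a smooth bundle. In a unitary frame of this bundle, the traceless part of $A$ is a smooth map $X$ into $\He_k$ with $X(p)=0$. Its differential $\dd X_p$ is the traceless part of the compression of $\dd A_p$ to the top eigenspace. Call $A$ \emph{generic} if $\dd X_p$ is onto for every $p$.

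Generic sections exist. By compactness, there are finitely many sections $B_i$ whose compressions span the Hermitian operators on the top eigenspace of $A_s=A_0+\sum s_iB_i$, at every point and for all small $s$. The sets of pairs $(p,s)$ of given multiplicity are then submanifolds. If $s$ is a regular value of their projections to the parameter space, $A_s$ is generic.

Fix a generic $A$. Complete $X$ to coordinates $(X,z)$, centered at $p$ and ranging over a product of balls on which $\lambda_k>\lambda_{k+1}$. We call this a \emph{spectral chart of order $k$}. In it, $\lambda_i-\lambda_j=\lambda_i(X)-\lambda_j(X)$ for $i,j\le k$. Put
\[
\Gamma_k=\{\lambda_1=\lambda_k\},\qquad\Gamma=\Gamma_2,\qquad\Sigma=\Gamma\setminus\Gamma_3.
\]
The set $\Gamma_k\setminus\Gamma_{k+1}$ is a submanifold of codimension $k^2-1$. So $\Sigma$ is a $d$-dimensional submanifold, and $\dim\Gamma_3\le d-5$.

\begin{lem}\label{carry}
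Every open neighborhood $O$ of $\Gamma$ contains a cycle in $a$.
\end{lem}
\begin{proof}
The top eigenline is a section of $\mathcal P$ over $M\setminus\Gamma$, so $\xi$ vanishes there. By Poincar\'e--Lefschetz duality, $a$ maps to zero in $H_d(M,O)\cong\check H^3(M\setminus O;\Z^w)$.
\end{proof}

\subsection{Making $\Sigma$ minimal}
\begin{lem}\label{minimal}
There is a metric $g$ on $M$ in which $\Sigma$ is minimal and, for every $p\in\Gamma$, the map $\dd X_p$ is a constant multiple of a Riemannian submersion.
\end{lem}
\begin{proof}
Call a smooth inner product $h$ on $T^*M$ \emph{adapted} if the components of $\dd X_p$ are orthonormal for every $p\in\Gamma$. Compression to a subspace followed by removal of the trace is an orthogonal projection. So the flat inner product of a spectral chart is adapted throughout the chart. Adaptedness is preserved by partitions of unity.

Fix a smooth positive density $\mu$. We look for $g$ of the form $(\mu/\vol_h)^{2/d}h^{-1}$ with $h$ adapted, where $\vol_h$ is the volume density of the metric $h^{-1}$.

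\emph{Step 1: the equation.} Near a point of $\Sigma$, write $u=(u^1,u^2,u^3)$ for the map $X$ of order $2$. It is determined up to an $O(3)$-valued factor. Minimality in $g$ means that
\[
H^i(h):=\tr_{T\Sigma}\Hess u^i+\langle\nabla\log(\mu/\vol_h),\nabla u^i\rangle=0
\]
on $\Sigma$, with all operators taken in the metric $h^{-1}$.

Put $h^{ij}=h(\dd u^i,\dd u^j)$. It equals $\delta^{ij}$ on $\Sigma$, so there we can write $\dd h^{ij}=\sum_l h^{ij}_{,l}\dd u^l$. Using
\[
\Hess u^i(\nabla u^j,\nabla u^j)=\langle\nabla u^j,\nabla h^{ij}\rangle-\tfrac12\langle\nabla u^i,\nabla h^{jj}\rangle,
\]
we obtain
\begin{equation}\label{linear}
H^i(h)=\dv_\mu(h\,\dd u^i)-\sum_j\bigl(h^{ij}_{,j}-\tfrac12h^{jj}_{,i}\bigr).
\end{equation}
The right side is linear in $h$.

\emph{Step 2: a first approximation.} In the flat metric of a spectral chart, $\Sigma$ is minimal. Indeed, its mean curvature vector is fixed by the group $SU(2)$ of the top eigenspace, which fixes no nonzero vector of the normal space $\He_2$.

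Let $h=\sum\chi_\alpha h_\alpha$, where the $h_\alpha$ are flat in spectral charts and $\{\chi_\alpha\}$ is a partition of unity on $M$. By \eqref{linear},
\begin{equation}\label{error}
H^i(h)=\dd u^i(V)\quad\text{for a smooth vector field $V$ on $M$,}
\end{equation}
namely $V=\sum_\alpha h_\alpha\bigl(\dd\chi_\alpha+\chi_\alpha\dd\log(\mu/\vol_{h_\alpha})\bigr)$.

\emph{Step 3: a correction.} Work in a spectral chart of order $k\ge2$. Write $\mu=m\,\dd X\,\dd z$, and let $W$ be the radial vector field in the variable $X$. For a vector field $Y$ compactly supported in the chart, put
\[
\tilde h=h+Y\otimes W+W\otimes Y.
\]
Since $W$ is tangent to every stratum, $\tilde h$ is adapted as long as it is positive definite.

Near any point of $\Sigma$ we may choose $u$ independent of $z$ and homogeneous of degree one in $X$. Then $Wu^i=u^i$. With $y^i=Yu^i$, the field $h\,\dd u^i$ changes by $y^iW+u^iY$, and $h^{ij}$ changes by $y^iu^j+y^ju^i$. So \eqref{linear} gives
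\begin{align*}
H^i(\tilde h)-H^i(h)&=Wy^i+(\dv_\mu W-2)y^i\\
&=m^{-1}\dd u^i\bigl(D_W(mY)+(k^2-3)mY\bigr),
\end{align*}
where $D_W$ is the coordinate derivative. In particular, \eqref{error} holds for $\tilde h$ with a new smooth field.

Given $V_1$ compactly supported in the chart, take a cutoff $\eta$ equal to $1$ near $0$ and set
\[
mY(X,z)=-\eta(|X|/\varepsilon)\int_0^1s^{k^2-4}(mV_1)(sX,z)\,\dd s.
\]
Near $\{X=0\}$ this solves $D_W(mY)+(k^2-3)mY=-mV_1$. Thus the correction replaces the summand $V_1$ of $V$ by a field whose support misses $\Gamma_k$. Also $\tilde h-h=O(\varepsilon)$, so $\tilde h$ is positive definite for small $\varepsilon$.

\emph{Step 4: induction.} Suppose $\spt V\cap\Gamma_{k+1}=\varnothing$, as is true for large $k$. Cover the compact set $\spt V\cap\Gamma_k$ by finitely many spectral charts of order $k$. Split $V$ into fields supported in these charts and one whose support misses $\Gamma_k$. Step 3 then arranges that $\spt V\cap\Gamma_k=\varnothing$. After the step $k=2$ we have $H^i(h)=0$.
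\end{proof}

\subsection{The model barrier}
For $X\in\He_k$ with $\lambda_1>\lambda_2$, let
\[
\psi_k(X)=\sum_{j=2}^k\log(\lambda_1-\lambda_j).
\]
This function is smooth, being the logarithm of the derivative of the characteristic polynomial at the simple root $\lambda_1$.

\begin{lem}\label{model}
Let $k\ge3$. In the flat metric on $\He_k\times\R^{n-k^2+1}$,
\[
|\nabla\psi_k|\ge(\lambda_1-\lambda_2)^{-1},\qquad E(\psi_k)\ge(\lambda_1-\lambda_3)^{-2}.
\]
The first two derivatives of $\psi_k$ and of $\lambda_1$ are bounded in terms of $k$ and $(\lambda_1-\lambda_2)^{-1}$.
\end{lem}
\begin{proof}
The Euclidean factor and the scalar matrices contribute only zero eigenvalues to the Hessian. So we may compute on all Hermitian matrices and, by continuity, at a diagonal matrix with distinct entries.

There the Hessian of a function $\varphi$ of the eigenvalues is block diagonal. On diagonal matrices it is $(\partial_i\partial_j\varphi)$. On the real plane of $(i,j)$ entries it is the scalar $(\partial_i\varphi-\partial_j\varphi)/(\lambda_i-\lambda_j)$.

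Put $b_j=(\lambda_1-\lambda_j)^{-1}$ and $B=\sum_{j\ge2}b_j$. Then $\nabla\psi_k=\operatorname{diag}(B,-b_2,\dots,-b_k)$, and the blocks of $\Hess\psi_k$ are
\begin{itemize}
\item $b_j(B+b_j)$ on the $(1,j)$ plane;
\item $-b_ib_j$ on the $(i,j)$ plane, for $2\le i<j$;
\item $-\sum_{j\ge2}b_j^2(\dd\lambda_1-\dd\lambda_j)^2$ on diagonal matrices.
\end{itemize}
The nonzero blocks of $\Hess\lambda_1$ are the $b_j$. This proves everything except the bound on $E$.

The space $\ker\dd\psi_k$ has dimension $d+2$, and the two largest eigenvalues on it come from the $(1,2)$ plane. Adding the others gives
\[
E=2\sum_{j\ge3}b_j(B+b_j)-2\sum_{2\le i<j}b_ib_j-2\sum_{j\ge2}b_j^2+\frac{\sum_{j\ge2}b_j^2(B+b_j)^2}{|\nabla\psi_k|^2}.
\]
By scaling, assume $b_2=1$. Put $q=\sum_{j\ge3}b_j$ and $\sigma=q^2+\sum_{j\ge3}b_j^2$. The first three terms add up to $\sigma-2$. The denominator is $2+2q+\sigma$. The numerator is at least
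\[
(2+q)^2+\sum_{j\ge3}b_j^2=2(2+2q+\sigma)-\sigma.
\]
Hence $E\ge\sigma-\sigma/2\ge b_3^2$.
\end{proof}

\subsection{Thin tubes}
The Hessian of $\psi_k$ blows up along $\Sigma$. The next lemma shows that $E$ is nevertheless stable under the perturbations we need.

\begin{lem}\label{tube}
Let $g$ be a metric on a ball in $\R^n$. Let $u$ be a map to $\R^3$ whose zero set $\Sigma$ is minimal. Suppose $|\dd u(\theta)|=\ell(y)|\theta|$, with $\ell>0$, for all normal vectors $\theta$ at $y\in\Sigma$. Let $f$ be smooth, and put
\[
\psi(x)=\log|u(x)|+f(|u(x)|,x),\qquad f_0=\log\ell+f(0,\cdot)|_\Sigma.
\]
Then at $\exp_y(s\theta)$, for $|\theta|=1$ and small $s>0$,
\[
\nabla\psi=s^{-1}\partial_s+O(1),\qquad E_g(\psi)=J(y,\theta)+O(s),
\]
where
\[
J=\Delta_\Sigma f_0-|\nabla f_0|^2-|\II_\theta|^2-\tr_{T\Sigma}R_\theta .
\]
Here $\II_\theta$ is the second fundamental form in the direction $\theta$, and $R_\theta=R(\cdot,\theta)\theta$. On a smaller ball, the constants depend only on bounds for $g,g^{-1},u,\ell^{-1},\dd f$ and finitely many of their derivatives.
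\end{lem}
\begin{proof}
Use Fermi coordinates $(y,v)$, with $v=s\theta$. The map $u/s$ is smooth in $(y,s,\theta)$ and has length $\ell(y)$ at $s=0$. Hence
\[
\psi=\log s+f_0(y)+r,\qquad r=sf_1(y,s,\theta),
\]
with $f_1$ smooth up to $s=0$. This gives the formula for $\nabla\psi$.

Take an orthonormal frame $e_1,\dots,e_d$ of $T_y\Sigma$, and two orthonormal normal vectors $e_\alpha\perp\theta$. Extend them by parallel transport along the normal geodesic. By the Riccati equation \cite{Gr}, $\Hess s$ has
\begin{itemize}
\item $(e_i,e_j)$ block $-\II_\theta-s(\II_\theta^2+R_\theta)+O(s^2)$;
\item $(e_\alpha,e_\beta)$ block $s^{-1}I+O(s)$;
\item $(e_i,e_\alpha)$ block $O(s)$.
\end{itemize}
The $y$-derivatives of $r$ are $O(s)$. The derivatives $\partial_vr$, $\partial_y\partial_vr$ and $\partial_s\partial_vr$ are $O(1)$, and $\partial_v^2r=O(s^{-1})$. In particular,
\[
\Hess r(e_i,e_j)=-\langle\II(e_i,e_j),\partial_vr\rangle+O(s).
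\]
Since $\II$ is traceless, the $(e_i,e_j)$ block of $\Hess\psi$, which is $O(s^{-1})$, has trace
\[
\Delta_\Sigma f_0-|\II_\theta|^2-\tr_{T\Sigma}R_\theta+O(s).
\]
The $(e_\alpha,e_\beta)$ block of $\Hess\psi$ is $s^{-2}I+O(s^{-1})$, and its $(\partial_s,\partial_s)$ entry is $-s^{-2}+O(1)$. All other entries are $O(1)$.

The space $\ker\dd\psi$ has a basis
\[
e_i-\bigl(s\,e_if_0+O(s^2)\bigr)\partial_s,\qquad e_\alpha+O(s)\partial_s,
\]
with Gram matrix $I+O(s^2)$. Orthonormalize it in this order. The first diagonal block of $\Hess\psi$ is then $O(s^{-1})$ and has trace $J+O(s)$. The second is $s^{-2}I+O(s^{-1})$, and the off-diagonal block is $O(1)$. The spectra of the two diagonal blocks are at distance comparable to $s^{-2}$. So the sum of the $d$ smallest eigenvalues differs from the trace of the first block by $O(s^2)$.
\end{proof}

\subsection{The global barrier}
Let $\{\chi_\alpha\}$ be a partition of unity subordinate to finitely many spectral charts, of orders $k_\alpha\ge1$. On $M\setminus\Gamma$ define
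\[
\psi=\sum_\alpha\chi_\alpha\sum_{j=2}^{k_\alpha}\log(\lambda_1-\lambda_j).
\]
Let $p\in\Gamma$ have multiplicity $k$. Every chart containing $p$ has $k_\alpha\ge k$. Its terms with $j>k$ add up to the logarithm of a determinant that is smooth in $(\lambda_1,x)$ and positive near $p$. So in a small spectral chart at $p$,
\begin{equation}\label{local}
\psi(x)=\psi_k(X)+F(\lambda_1(X),x),\qquad F\text{ smooth}.
\end{equation}
In particular, $\psi\to-\infty$ at $\Gamma$. Let $g$ be the metric of Lemma \ref{minimal}.

\begin{lem}\label{global}
Near $\Gamma$ we have $\dd\psi\ne0$. The function $E_g(\psi)$ is bounded near each point of $\Sigma$, and tends to $+\infty$ at each point of $\Gamma_3$.
\end{lem}
\begin{proof}
At points of $\Sigma$ we have $\lambda_1(X)=|u|/\sqrt2$, so Lemma \ref{tube} applies to \eqref{local}.

Let $p\in\Gamma_3$. Multiply $g$ by a constant and replace $z$ by a suitable linear function of $(X,z)$. By Lemma \ref{minimal}, we can make $g$ Euclidean at $p$ in this way.

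Let $x\to p$ with $x\notin\Gamma$, and put $\rho=(\lambda_1-\lambda_3)(x)$, so that $\rho\to0$. Dilate by $1/\rho$, and work on a ball of small fixed radius about $x$. In the dilated picture:
\begin{itemize}
\item $\lambda_1-\lambda_3$ equals $1$ at $x$ and is at most $3/2$ on the ball;
\item the metric converges smoothly to the flat one;
\item all derivatives of $F$ are $O(\rho)$, and $\psi_k$ changes only by a constant.
\end{itemize}
We show that the dilated $E$ is at least $1/4$ at $x$, once $x$ is close to $p$. This gives $E_g(\psi)\ge1/(4\rho^2)$ before dilation. Let $\varepsilon>0$ be a small constant.

\emph{Case 1: $(\lambda_1-\lambda_2)(x)\le\varepsilon$.} On the ball, the circle of radius $1/2$ about $\lambda_1(x)$ encloses exactly $\lambda_1$ and $\lambda_2$, and stays at distance at least $1/4$ from the spectrum. Contour integrals of the resolvent over this circle bound all derivatives of
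\[
u,\qquad\lambda_1+\lambda_2,\qquad(\lambda,X)\mapsto\sum_{j=3}^k\log(\lambda-\lambda_j)\quad(\lambda\text{ near }\lambda_1).
\]
These bounds do not depend on the size of the remaining eigenvalues. We also have $\lambda_1=\frac12(\lambda_1+\lambda_2)+|u|/\sqrt2$. So Lemma \ref{tube} applies with uniform constants, both to $\psi_k$ in the flat metric and to $\psi$ in the dilated metric.

In the flat case $J\ge4/9$, as we see by letting $s\to0$ in Lemma \ref{model}. The two functions $J$ differ by $o(1)$, and $x$ is at distance $O(\varepsilon)$ from $\Sigma$. Thus $\dd\psi\ne0$ and
\[
E\ge4/9-o(1)-C\varepsilon .
\]
We fix $\varepsilon$ so that $C\varepsilon<1/9$.

\emph{Case 2: $(\lambda_1-\lambda_2)(x)\ge\varepsilon$.} By Lemma \ref{model}, the first two derivatives of $\psi_k$ and $\lambda_1$ at $x$ are uniformly bounded, and $|\nabla\psi_k|\ge1$. So $\dd\psi\ne0$, and $E$ differs by $o(1)$ from the flat value $E(\psi_k)\ge1$.
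\end{proof}

\subsection{Finishing the proof}
By Lemma \ref{global}, there is an open set $O\supset\Gamma_3$ with $E_g(\psi)\ge1$ on $O\setminus\Gamma$. Also $E_g(\psi)\ge-C$ near the compact set $\Gamma\setminus O\subset\Sigma$.

Choose $\chi\in C_c^\infty(\Sigma,[0,1])$ equal to $1$ on $\Gamma\setminus O$. Let $w$ be a smooth function that equals $(C+1)\chi(y)s^2$ in Fermi coordinates near $\spt\chi$, and vanishes near the rest of $\Gamma$. By Lemma \ref{tube},
\[
\langle\nabla w,\nabla\psi\rangle=2(C+1)\chi+O(s).
\]
Put $g_1=e^{2w}g$. By \eqref{conf}, there is $\tau\in\R$ such that $\dd\psi\neq0$ and $E_{g_1}(\psi)>0$ on $\{\psi\le\tau\}$.

Let $\omega$ be a smooth nondecreasing function of $\psi$, equal to $0$ for $\psi\le\tau-2$ and to $1$ for $\psi\ge\tau-1$. Extend it by zero to $\Gamma$. By Lemma \ref{carry}, it vanishes on some cycle in $a$. By Lemma \ref{wall}, for large $\Lambda$ every minimizer $T\in a$ for $g_2=e^{2\Lambda\omega}g_1$ is supported in $\Gamma\cup\{\psi<\tau\}$.

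Since $\langle\nabla\omega,\nabla\psi\rangle\ge0$, formula \eqref{conf} gives $E_{g_2}(\psi)>0$ on $\{\psi<\tau\}$. If $\spt T\not\subset\Gamma$, then $\psi$ attains a maximum on $\spt T\setminus\Gamma$, contradicting Lemma \ref{max}. So $\spt T\subset\Gamma$, and $\Sing T\subset\Gamma_3$ by constancy.

Finally, $\Gamma$ is a cone in the spectral chart at each of its points. Every tangent cone of $T$ is supported in this cone, so it too is regular outside a closed set of dimension at most $d-5$. \qed

\section{Proof of Theorem \ref{main}, Corollary \ref{range} and Theorem \ref{mfd}}
\subsection{Proof of Theorem \ref{main}}
We first choose a metric $g$ and a minimizer $T_0\in a$.
\begin{itemize}
\item In general, any choice will do.
\item In case (i), fix a metric and let $T_0$ have least mass among the cycles in $a$ supported on a given embedded representative. Lemma \ref{pin} with $L=M$ provides $g$.
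\item In case (ii), take the metric of Theorem \ref{three}.
\end{itemize}
Embedded representatives exist for $c\le2$ by \cite{Th}. For non-orientable $M$ the same construction applies: take the zero set of a transverse section of the circle bundle $\R^w/\Z^w$ if $c=1$, or of a plane bundle whose twisted Euler class is dual to $a$ if $c=2$.

Among the $g$-minimizers in $a$ supported in $\spt T_0$, choose $T$ so that $\Reg T$ has the fewest components. Call them $\Sigma_1,\dots,\Sigma_N$, and put $K_0=\Sing T\subset\Sing T_0$.

Carry out the construction of Section 3 on $\Sigma_1$. The components of $\Reg T'$ are $\Sigma_1',\Sigma_2,\dots,\Sigma_N$. Their homology classes and $g'$-masses equal the classes and $g$-masses of $\Sigma_1,\dots,\Sigma_N$.

Multiply $g'$ by $1+\zeta$, where $\zeta\ge0$ is smooth with zero set $\spt T'$. Then $T'$ is still a minimizer, and every minimizer $S\in a$ is supported in $\spt T'$. Write $S=m_1\Sigma_1'+\sum_{i\ge2}m_i\Sigma_i$. The cycle $\sum_im_i\Sigma_i$ is a $g$-minimizer in $a$, so every $m_i$ is nonzero by the choice of $T$. Hence $\spt S=\spt T'$, and $\Sing S$ is the disjoint union of $K_0$ and a copy of $K$.

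A cone with $(d-2)$-dimensional spine is singular along that spine. The last assertion therefore follows from Lemma \ref{plug} and Theorem \ref{three}. \qed

\subsection{Proof of Corollary \ref{range}}
The sphere $S^{d-2}$ has closed subsets of every dimension in $[0,d-2]$. So Theorem \ref{main}(ii) realizes every $\alpha\in[d-5,d-2]$. Larger values are excluded by Almgren's theorem. Smaller values are excluded by Thom's obstruction \cite{Th} (compare \cite{ABCD}), which we recall.

Let $M=L^7\times L^3\times(S^1)^{d-7}$, where $L^7$ and $L^3$ are lens spaces with fundamental group $\Z/3$. Let $v_1,v_2$ generate their first cohomology groups mod $3$, and let $u_i=\beta v_i$ be the Bocksteins. Let $\xi\in H^3(M;\Z)$ be the integral Bockstein of $v_1v_2$. Modulo $3$ it equals $u_1v_2-v_1u_2$, so
\[
\beta P^1\xi=u_1^3u_2\ne0\quad\text{in }H^8(M;\Z/3).
\]

Let $T$ be any cycle dual to $\xi$. On $M\setminus\Sing T$, the class $\xi$ is a locally finite integer combination of Thom classes $U$ of oriented normal bundles. Each $P^1U=p_1U$ is the reduction of an integral class. So $\beta P^1\xi$ vanishes on $M\setminus\Sing T$.

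Suppose $\dim\Sing T<d-5=n-8$. Then the covering dimension of $\Sing T$ is also less than $n-8$, so $\check H^{n-8}(\Sing T;\Z/3)=0$. By duality, restriction to $M\setminus\Sing T$ is injective on $H^8(M;\Z/3)$. This is a contradiction. \qed

\subsection{Proof of Theorem \ref{mfd}}
On an integral homology sphere, nonzero minimizers have dimension $0$ or $n$, and so are regular. Suppose that $M$ is not an integral homology sphere.

Assume first that $H_d(M;\Z)\ne0$ for some $d\in\{n-1,n-2,n-3\}$. This holds with $d=n-1$ whenever $M$ is non-orientable. If $d\ge n-2$, then $d\ge8$, and we apply Theorem \ref{main}(i) with $K$ of type (B) and dimension $1/2$. If $d=n-3$, we apply Theorem \ref{main}(ii) with $K$ of type (A) and dimension $d-5/2$.

Otherwise $M$ is orientable and $H^1=H^2=H^3=0$, so $H_1=H_2=0$. Let $d\ge3$ be the least positive degree with $H_d(M;\Z)\neq0$. By duality, $2d\le n$. In the Atiyah--Hirzebruch spectral sequence for oriented bordism, the columns $1,\dots,d-1$ vanish and column $0$ splits off. So every class in $H_d(M;\Z)$ is the image of a closed oriented $d$-manifold.

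Since $2d\le n$, a generic such map is an immersion with finitely many transverse double points. Near a double point the two sheets are $\R^d\times\{0\}$ and $\{0\}\times\R^d$. Replace their unit discs by the annulus
\[
\{(v\cos t,Av\sin t):v\in S^{d-1},\ 0\le t\le\pi/2\},
\]
with $A\in O(d)$ chosen to match the orientations, and round the corners. This gives an embedded representative of the class. Theorem \ref{main}(i), with $K$ of type (A) and dimension $1/2$, completes the proof. \qed

\end{document}
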